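\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\title{Exact oscillating metrics with a warped extra dimension\\ and ordinary matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that curvature-squared gravity in $4+1$ dimensions has exact, nonsingular solutions that are periodic both in time and in a warped extra dimension. Previously such metrics were known only through a formal small amplitude expansion, and they needed a source that violates the null energy condition. Here the only matter is a pair of free scalar fields with positive kinetic energy. For an open set of couplings, which includes both signs of the cosmological constant, a single action admits oscillations of every amplitude. They form a continuous family that starts from a static compactification to Minkowski space, and their amplitude is tied to an effective four-dimensional cosmological constant. For a non-negative cosmological constant, our conditions on the two quadratic couplings that govern the warping cannot be weakened.
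\end{abstract}

\section{Introduction}

In Einstein's theory a vacuum energy curves the space-time that we observe, so it must be tuned to a very small value~\cite{weinberg}. A more general theory can respond to it in other ways. The curvature may be confined to extra dimensions~\cite{rubakov}, or, when the action contains higher powers of the curvature, the metric may oscillate instead of expanding. The cosmological constant seen at long distances then becomes a property of the solution rather than of the action. To assess this idea we need to know whether such solutions exist, and what matter is required to support them.

Oscillating cosmologies in curvature-squared gravity go back to Horowitz and Wald~\cite{horowitz} and Starobinsky~\cite{star}. Collins and Holdom~\cite{static} found numerically that the five-dimensional theory has static metrics with a periodic warp factor. They later constructed, to third order in a small amplitude, metrics that are periodic in both time and the extra dimension~\cite{osc}. These form a family labeled by an effective four-dimensional cosmological constant. Subsequent work examined their coupling to matter~\cite{matter}, and related oscillations in $3+1$ dimensions were studied numerically~\cite{holdom,hirayama}.

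That construction has two weaknesses. The expansion is formal and is restricted to small amplitudes and a small positive $\Lambda$. Moreover, the warping is supported by a negative Casimir term, which like its substitutes in~\cite{static} violates the null energy condition. In Einstein gravity such a violation is forced by the sum rule of Gibbons, Kallosh and Linde~\cite{gkl}. Higher curvature terms have been proposed as a way around this sum rule~\cite{sumrules}, although a Gauss-Bonnet term alone does not suffice~\cite{static,dasilva}. We know of no earlier proof that a smooth periodic warp factor with flat slices can be supported by a canonical scalar field in this theory.

This article removes both weaknesses. We keep the action of~\cite{osc}, with the two scalar fields allowed there and in~\cite{matter}, and omit the Casimir term. We first show that static periodic metrics with an ordinary scalar exist in a region of couplings where the numerical search of~\cite{static} found none. We then prove that, when the coefficient of the squared Weyl tensor lies beyond a threshold, there are also exact oscillating solutions of arbitrary amplitude. Neither the warping nor the oscillation is assumed to be small.

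The oscillation that we use is a circularly polarized state of the massive spin-2 field, whereas~\cite{osc} used the state that is isotropic in the three large dimensions. This choice reduces the field equations to ordinary differential equations. Garbiso, Ishii and Murata~\cite{garbiso} used the same device to construct oscillations of the AdS soliton numerically in Einstein gravity.

Section~\ref{sec:two} treats periodicity in time and in the extra dimension separately. Section~\ref{sec:three} combines them and contains the main result. It also shows that, for our polarization, the small amplitude expansion converges for the non-resonant couplings of~\cite{osc}. Section~\ref{sec:four} computes the effective cosmological constant and adds higher powers of the curvature. Two appendices contain the estimates and the curvature calculations.

\section{Metrics periodic in a single coordinate}\label{sec:two}

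We use the signature $(-,+,\dots,+)$ and the action
\begin{equation}
S=M^3\!\int\! d^5x\sqrt{-g}\Big[-2\Lambda+R+aR^2+bR_{ab}R^{ab}+cR_{abcd}R^{abcd}
-\tfrac12(\nabla\phi)^2-\tfrac12(\nabla\chi)^2\Big].
\label{action}
\end{equation}
Three independent combinations of the couplings are
\begin{equation}
\mu=16a+5b+4c\,,\qquad \lambda=5a+b+\tfrac12c\,,\qquad w=-\tfrac38(b+4c)\,.
\end{equation}
The first two are those of~\cite{osc}, and $w=\frac38(3\mu-16\nu)$ in the notation used there. In terms of the Gauss-Bonnet invariant $\mathcal G$ and the Weyl tensor, the quadratic terms are
\begin{equation}
\frac{\mu}{16}R^2+\frac{16\lambda-5\mu}{24}\,\mathcal G-w\,C_{abcd}C^{abcd}.
\label{split}
\end{equation}
For $w>0$ the spin-2 mode about flat space has a mass $m=\sqrt{3/(8w)}$.

\subsection{Rotating shear in $3+1$ and $4+1$ dimensions}\label{sec:shear}

Define the rotating one-forms
\begin{equation}
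\theta_1=\cos\tfrac{\omega t}{2}\,dx^1+\sin\tfrac{\omega t}{2}\,dx^2,\qquad
\theta_2=-\sin\tfrac{\omega t}{2}\,dx^1+\cos\tfrac{\omega t}{2}\,dx^2 .
\end{equation}
Every metric in this article is diagonal in the basis $(dt,\theta_1,\theta_2,dx^3,dy)$, with coefficients that depend only on $y$. The scalars are $\phi=\phi(y)$ and $\chi=pt$, and the equation for $\chi$ then holds identically.

Such an ansatz may be substituted directly into the action. The metric and the energy-momentum tensor are invariant under translations of the $x^i$, and under a time translation combined with a rotation. They are also invariant under the reflections
\[
x^3\to-x^3,\qquad (x^1,x^2)\to-(x^1,x^2),\qquad (t,x^2)\to-(t,x^2).
\]
No two basis forms transform alike under all three reflections. The gravitational field equations are therefore diagonal in this basis and depend only on $y$. They follow from varying the five diagonal coefficients, since these variations are independent of $x^i$ and periodic in $t$ and so produce no boundary terms in those directions.

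The simplest case has constant coefficients,
\begin{equation}
ds^2=-dt^2+e^{\beta}\theta_1^2+e^{-\beta}\theta_2^2+(dx^3)^2+dy^2 ,
\label{homog}
\end{equation}
with $\phi$ constant. The $dy^2$ term can be dropped to obtain a $3+1$-dimensional metric. The components $g_{11}=\cosh\beta+\sinh\beta\cos\omega t$ and $g_{12}=\sinh\beta\sin\omega t$ show that the distances between freely falling particles oscillate with frequency $\omega$.

The curvature operator is diagonal. Its nonzero eigenvalues, the sectional curvatures, are
\begin{equation}
K_{12}=-\tfrac12R\,,\qquad K_{01},K_{02}=\tfrac12R\mp\tfrac14\omega^2\sinh2\beta\,,\qquad
R=\tfrac12\omega^2\sinh^2\beta\,,
\end{equation}
so that
\begin{equation}
R_{ab}R^{ab}=3R^2+\omega^2R\,,\qquad R_{abcd}R^{abcd}=11R^2+4\omega^2R\,.
\label{invariants}
\end{equation}
With $\xi=a+3b+11c$, the Lagrangian is
\begin{equation}
\mathcal L=-2\Lambda+\Big(1-\frac{\omega^2}{m^2}\Big)R+\xi R^2+\tfrac12p^2 .
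\end{equation}
Varying $\beta\neq0$ gives $\omega^2=m^2(1+2\xi R)$, and varying the spatial scale factors gives $\mathcal L=0$. A lapse $N$ enters through the volume element and through $\omega\to\omega/N$, $p\to p/N$. Its equation is $2R+p^2+4\xi R^2-4\omega^2R/m^2=0$. The solution is
\begin{equation}
R=\frac{4\Lambda}{1+\sqrt{1+8\xi\Lambda}}\,,\qquad
\omega^2=m^2\sqrt{1+8\xi\Lambda}\,,\qquad
p^2=2R\sqrt{1+8\xi\Lambda}\,.
\label{exact}
\end{equation}
This exact oscillating metric exists, with $p$ real, whenever $w>0$, $\Lambda>0$ and $1+8\xi\Lambda>0$. It needs no Casimir energy even in $3+1$ dimensions. Homogeneous geometries of this general type also occur as vacua of three-dimensional massive gravity~\cite{nmg}. As for the unwarped solutions of~\cite{osc}, the amplitude is fixed by the action. To free it we need a warped extra dimension.

\subsection{A periodic extra dimension from an ordinary scalar}\label{sec:static}

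Now set $p=0$ and consider
\begin{equation}
ds^2=e^{A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad \phi'=q\,e^{-2A},
\label{staticmetric}
\end{equation}
where the second relation solves the equation for $\phi$. An ordinary scalar has $q^2>0$. As in~\cite{static,osc}, we identify $y$ after one period of $A$, and $\phi$ is a compact field whose range is taken from the solution.

\begin{result}\label{r:static}
Let $0<4\mu<3\lambda$. There is a $\Lambda_*(\mu,\lambda)>0$ such that, for every $\Lambda<\Lambda_*$, a solution~\eqref{staticmetric} exists with $q^2>0$ and with $A$ analytic, periodic and not constant. Conversely, any solution with these properties has $\mu>0$, and if $\Lambda\geq0$ it also has $3\lambda>4\mu$.
\end{result}

To prove this we eliminate $\phi$ at fixed $q$. Up to a total derivative the Lagrangian is (see appendix~\ref{app:curv})
\begin{equation}
L_s=e^{2A}\Big[\mu A''^2-\tfrac13\lambda A'^4+3A'^2-2\Lambda\Big]+\tfrac12q^2e^{-2A}.
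\label{Ls}
\end{equation}
Write $\tau=-A$ and $\zeta=\tau'$, and define
\begin{equation}
J=\mu(\zeta''-2\zeta\zeta')+\tfrac23\lambda\zeta^3-3\zeta\,,\qquad
G=\tfrac32\zeta^2-\tfrac16\lambda\zeta^4,\qquad
W=\tfrac14\phi'^2-\Lambda\,.
\label{defs}
\end{equation}
The momentum conjugate to $A$ is $\partial L_s/\partial A'-(\partial L_s/\partial A'')'=2e^{2A}J$. The $yy$ equation, which sets the energy of $L_s$ to zero, and the equation for $A$ are
\begin{align}
\tfrac12\mu\zeta'^2&=\zeta J+G+W\,,\label{constraint}\\
e^{2\tau}(e^{-2\tau}J)'&=\mu\zeta'^2+2G-2\Lambda-\tfrac12\phi'^2 .\label{EL}
\end{align}
Combining them gives three identities,
\begin{align}
J'&=2\mu\zeta'^2-\phi'^2,\label{id1}\\
(e^{-4\tau}J)'&=4e^{-4\tau}(G-\Lambda)\,,\label{id2}\\
\big[e^{-2\tau}(J-\tfrac23\mu\zeta\zeta')\big]'&=e^{-2\tau}\big(2\zeta^2-\tfrac13\phi'^2-\tfrac83\Lambda\big).\label{id3}
\end{align}

We begin with the necessary conditions. Integrating~\eqref{id1} over a period gives
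\begin{equation}
\oint\phi'^2\,dy=2\mu\oint A''^2\,dy\,,
\label{sumrule}
\end{equation}
so $\mu>0$. Equation~\eqref{id1} is the difference of the $tt$ and $yy$ equations. For any other Poincar\'e invariant source it holds with $\phi'^2$ replaced by a positive multiple of $\rho+p_y$. Every periodic warp factor with $\mu<0$, which is the case studied in~\cite{static,osc}, therefore requires a violation of the null energy condition.

Next, integrate~\eqref{EL} with the weight $e^{-2\tau}$, and eliminate $\phi'^2$ with the integral of~\eqref{id3}. Since $\oint e^{-2\tau}\zeta^2\zeta'\,dy=\frac23\oint e^{-2\tau}\zeta^4dy$, the result can be written as
\begin{equation}
\oint e^{-2\tau}\Big[\mu\big(\zeta'-\tfrac23\zeta^2\big)^2+\tfrac19(4\mu-3\lambda)\zeta^4+2\Lambda\Big]dy=0\,.
\end{equation}
If $\Lambda\geq0$ and $3\lambda\leq4\mu$, this forces $\zeta'=\frac23\zeta^2$, whose only periodic solution is $\zeta=0$. This proves the converse statement.

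For existence we use a shooting argument of the kind familiar for reversible fourth order equations~\cite{peletier}. Start at a maximum of $A$,
\begin{equation}
\tau=\zeta=J=0\,,\qquad \zeta'=s>0\qquad\text{at }y=0\,.
\label{data}
\end{equation}
The constraint~\eqref{constraint} gives $q^2=2\mu s^2+4\Lambda$, and we consider the interval of $s$ on which this is positive. For $0<4\mu<3\lambda$, appendix~\ref{app:shoot} establishes three facts.
\begin{itemize}
\item[(i)] The function $\zeta$ has a first positive zero $y_1$, and this zero is simple. Hence $y_1$ and $f(s)\equiv J(y_1)$ depend analytically on $s$ and on the couplings.
\item[(ii)] For large $s$, $f(s)<0$.
\item[(iii)] If $\Lambda\leq0$, then $f(s)>0$ when $q^2$ is small enough.
\end{itemize}
A positive value of $f$ at $\Lambda=0$ persists for $\Lambda$ up to some $\Lambda_*>0$. For each $\Lambda<\Lambda_*$ we can therefore choose
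\begin{equation}
s_-<s_+\qquad\text{with}\qquad f(s_-)>0>f(s_+)\,,
\label{bracket}
\end{equation}
and $f$ vanishes somewhere in between. At that value of $s$ we have $A'=A'''=0$ at both $y=0$ and $y=y_1$. The equation for $A$ is invariant under reflections of $y$, so $A$ is even about both points and has period $2y_1$. This completes the proof of Result~\ref{r:static}.

The threshold can be compared with~\cite{static}. When the Einstein term is negligible, the equations are unchanged by reversing the signs of $\mu$, $\lambda$, $\Lambda$ and $q^2$. At large negative $\mu$, the edge of the region found numerically in~\cite{static} runs approximately along a line which, in our normalization, is $4\mu=3\lambda$.

\section{Oscillations of any amplitude on a warped circle}\label{sec:three}

We now combine~\eqref{homog} and~\eqref{staticmetric},
\begin{gather}
ds^2=e^{A}\Big[-e^{h_0}dt^2+e^{h_1}\theta_1^2+e^{h_2}\theta_2^2+e^{h_3}(dx^3)^2\Big]+dy^2,\qquad
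\phi'=qe^{-2A},\quad \chi=pt\,,\nonumber\\
h=(h_0,h_1,h_2,h_3)=(-3B,\;B+D+\beta,\;B+D-\beta,\;B-2D)\,,
\label{full}
\end{gather}
where $A$, $B$, $D$ and $\beta$ are functions of $y$. The amplitude of the oscillation is $\epsilon=\beta(0)$.

\begin{result}\label{r:main}
Let $0<4\mu<3\lambda$ and $\Lambda<\Lambda_*(\mu,\lambda)$. There is a $w_0$ such that, for every $w>w_0$ and every $\epsilon\geq0$, the action~\eqref{action} has an exact analytic solution~\eqref{full} with these properties.
\begin{itemize}
\item The functions $A,B,D,\beta$ are even and have a common period, and $A$ is not constant.
\item The frequency and both scalars are real: $\omega^2>0$, $q^2>0$, and $p^2>0$ for $\epsilon>0$.
\item The solutions lie on one continuous curve, which begins at $\epsilon=0$ with a static solution of Result~\ref{r:static}.
\end{itemize}
The same $w_0$ can be used for nearby values of $(\mu,\lambda,\Lambda)$, so these actions fill an open set of the couplings $(\Lambda,a,b,c)$.
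\end{result}

\subsection{The conditions for periodicity}\label{sec:conditions}

Let $U=(A,B,D,\beta)$. The reduced Lagrangian is
\begin{equation}
L(U,U',U'')=e^{2A}\mathcal L_{\rm grav}+\tfrac12p^2e^{A+3B}+\tfrac12q^2e^{-2A},
\end{equation}
from which we drop the same total derivative as in~\eqref{Ls}. The field equations are
\begin{equation}
\pi_U'=\frac{\partial L}{\partial U}\,,\qquad
\pi_U\equiv\frac{\partial L}{\partial U'}-\Big(\frac{\partial L}{\partial U''}\Big)',\qquad
H\equiv U'\!\cdot\pi_U+U''\!\cdot\frac{\partial L}{\partial U''}-L=0\,.
\label{system}
\end{equation}
Since $H$ is conserved, the last equation need only be imposed at $y=0$. We use it to fix $q^2$.

The curvature is a polynomial in the structure functions of the orthonormal frame and their derivatives. These functions are combinations of the components of $U'$, together with
\begin{equation}
\pm\tfrac12\,\omega\,e^{-A/2}e^{3B/2\pm\beta}.
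\label{structure}
\end{equation}
Thus $\mathcal L_{\rm grav}$ depends on $\omega$ and on the undifferentiated $U$ only through~\eqref{structure}. In particular $\partial L/\partial D=0$. The Lagrangian is even under $\omega\to-\omega$, under $\beta\to-\beta$ and under $y\to-y$.

At $y=0$ we take
\begin{equation}
A=B=D=0\,,\qquad\beta=\epsilon\,,\qquad U'=\pi_U=0\,,\qquad A''=-s\,.
\end{equation}
Let $\av{\,\cdot\,}$ denote the average over an interval $[0,y_1]$. The derivatives $U'$ and the momenta all vanish again at $y_1$ if
\begin{equation}
U'(y_1)=0\,,\qquad \av{\partial_BL}=\av{\partial_\beta L}=0\,,\qquad \av{\partial_AL}=0\,.
\label{seven}
\end{equation}
Provided that $\partial^2L/\partial U''\partial U''$ is invertible, the initial value problem has a unique analytic solution. It is then even about $0$ and $y_1$, and so periodic. We must solve the seven conditions~\eqref{seven} for the seven unknowns $y_1$, $B''(0)$, $D''(0)$, $\beta''(0)$, $\omega^2$, $p^2$ and $s$.

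\subsection{Construction of the solutions}\label{sec:construction}

Our small parameter is $\delta=1/w$. To treat all amplitudes at once, set
\begin{equation}
T=\tanh\epsilon\,,\qquad \omega^2\cosh^2\epsilon=\delta X\,,\qquad p^2=\delta\,Y,\qquad h'=\delta\,v\,,
\end{equation}
and use $\beta-\epsilon$ as a variable in place of $\beta$. Then
\begin{equation}
\omega e^{3B/2\pm\beta}=\sqrt\delta\,u_\pm\,,\qquad u_\pm=\sqrt X\,(1\pm T)\,e^{3B/2\pm(\beta-\epsilon)}.
\end{equation}
The amplitude now enters only through $T$, and it does so polynomially. We may therefore work on the \emph{compact} interval $-1\leq T\leq1$, which is why $w_0$ will not depend on $\epsilon$.

Let $\cR=\frac18(u_+-u_-)^2$. The four-dimensional metric in square brackets in~\eqref{full} has scalar curvature $\delta\cR$, and we write the four eigenvalues of its traceless Ricci tensor as $\delta\sigma$. By~\eqref{invariants}, the sum of their squares is given by $|\sigma|^2=\frac{11}4\cR^2+u_+u_-\cR$. Appendix~\ref{app:curv} shows that
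\begin{equation}
L=L_s+\delta L_1\,,
\end{equation}
where $L_1$ is analytic in all of its arguments, including $\delta$, and
\begin{gather}
L_1\big|_{\delta=0}=e^AP\,\cR+\tfrac12Ye^{A+3B}-\tfrac{16}3\cR^2-2u_+u_-\cR-\tfrac23|V|^2,\label{L1}\\
P=1-\tfrac13(8\lambda-\mu)A''-2\lambda A'^2,\qquad V=e^{A/2}\big(e^{A/2}v\big)'+\sigma\,.\nonumber
\end{gather}
The equations for $h$ become
\begin{equation}
h'=\delta\,v\,,\qquad \pi_h=\frac{\partial L_1}{\partial v}-\Big(\frac{\partial L_1}{\partial v'}\Big)',\qquad
\pi_h'=\delta\,\frac{\partial L_1}{\partial h}\,.
\end{equation}
The definitions of $\pi_A$ and $\pi_h$ are linear equations for $A'''$ and $v''$. At $\delta=0$ their matrix is block triangular. Its diagonal blocks come from $\mu e^{2A}A''^2$ and $-\frac23e^{2A}|v'|^2$ and are invertible. We thus have a first order system for $(A,A',A'',\pi_A,h,v,v',\pi_h)$ that is analytic through $\delta=0$.

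At $\delta=0$, $A$ is the static solution with the initial data~\eqref{data}, $h$ is constant and $\pi_h=0$. We let $s$ range over the interval $[s_-,s_+]$ of~\eqref{bracket}, and impose the conditions~\eqref{seven} in turn.

\paragraph{The conditions $A'(y_1)=0$ and $v(y_1)=0$.}
At $\delta=0$ the first of these holds at the simple zero $y_1(s)$ found in section~\ref{sec:static}. The equation $\pi_h=0$ reads $(e^{A/2}V)'=0$. Hence $V=e^{-A/2}V_0$ with $V_0=v'(0)+\sigma$, and
\begin{equation}
e^{A(y_1)/2}\,v(y_1)=y_1\big[\av{e^{-A}}V_0-\av{e^{-A/2}}\sigma\big].
\end{equation}
This vanishes for exactly one value of $v'(0)$. The Jacobian with respect to $(y_1,v'(0))$ is block triangular and invertible. For small $\delta$, the implicit function theorem therefore gives $y_1$ and $v'(0)$ as analytic functions of $(s,T,X,Y,\delta)$, uniformly on compact sets of $(s,T,X,Y)$. At $\delta=0$,
\begin{equation}
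\av V=\gamma\sigma\,,\qquad \av{|V|^2}=\gamma|\sigma|^2,\qquad
\gamma=\frac{\av{e^{-A/2}}^2}{\av{e^{-A}}}>0\,.
\label{gamma}
\end{equation}

\paragraph{The conditions on $B$ and $\beta$.}
Define $\Gamma_B=\av{\partial_BL_1}$ and $\Gamma_\beta=\av{\partial_\beta L_1}$, together with
\begin{equation}
\cM=\av{e^AP}=\Big\langle e^A\Big[1+\tfrac13(2\lambda-\mu)A'^2\Big]\Big\rangle,\qquad
c_1=2+\tfrac23\gamma\,,\qquad c_2=\tfrac{16}3+\tfrac{11}6\gamma\,.
\label{Mdef}
\end{equation}
The second form of $\cM$ follows by parts, since $A'$ vanishes at both ends. Our assumptions imply $2\lambda>\mu$, so $\cM>0$. By~\eqref{gamma}, $\av{\partial_h|V|^2}=\gamma\,\partial_h|\sigma|^2$. At $\delta=0$, $\Gamma_B$ and $\Gamma_\beta$ are therefore the derivatives of
\begin{equation}
\av{L_1}=\cM\cR-c_1u_+u_-\cR-c_2\cR^2+\tfrac12Y\av{e^A}e^{3B}
\label{Lav}
\end{equation}
at $B=0$, $\beta=\epsilon$. There $\cR=\frac12XT^2$ and $u_+u_-=X(1-T^2)$, so
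\begin{align}
\Gamma_\beta&=XT\Big[\cM-\big(c_1(1-T^2)+c_2T^2\big)X\Big],\\
\Gamma_B&=\tfrac32Y\av{e^A}+\tfrac32XT^2\Big[\cM-\big(2c_1(1-T^2)+c_2T^2\big)X\Big].
\end{align}

The symmetry $\beta\to-\beta$ and the uniqueness in the previous step make $\Gamma_\beta$ odd in $T$ and $\Gamma_B$ even in $T$ for all small $\delta$. So $\Gamma_\beta/T$ is analytic. At $\delta=0$ the equations $\Gamma_\beta/T=\Gamma_B=0$ are solved by
\begin{equation}
X=\frac{\cM}{c_1(1-T^2)+c_2T^2}\,,\qquad Y=\frac{c_1X^2}{\av{e^A}}\,T^2(1-T^2)\,.
\label{XY}
\end{equation}
Their Jacobian with respect to $(X,Y)$ is triangular, with diagonal entries $-\cM$ and $\frac32\av{e^A}$. Hence~\eqref{XY} extends to analytic functions of $(s,T,\delta)$, even in $T$, on the whole rectangle $[s_-,s_+]\times[-1,1]$ for small $\delta$. By compactness $X$ remains positive, and so does $q^2=2\mu s^2+4\Lambda+O(\delta)$.

\paragraph{The sign of $p^2$.}
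The expression for $Y$ in~\eqref{XY} vanishes at $T=0$ and $T=\pm1$. We must check that the corrections do not make $Y$ negative near these points. In fact, all three zeros are exact.

When $T=0$ and $Y=0$, the Poincar\'e invariant configuration $h\equiv0$ solves the equations for $h$, for any $X$ and $\delta$. Thus $\Gamma_B=0$ there. Since $\partial\Gamma_B/\partial Y>0$, the solution at $T=0$ has $Y=0$ and $h\equiv0$.

When $T=\pm1$ we have $u_\mp=0$. The gravitational part of $L_1$ then depends on the undifferentiated $B$ and $\beta$ only through $\frac32B\pm(\beta-\epsilon)$. It follows that
\[
\Gamma_B=\pm\tfrac32\Gamma_\beta+\tfrac32Y\av{e^{A+3B}}\,,
\]
and again $Y=0$.

Because $Y$ is even in $T$, the quotient $Y/[T^2(1-T^2)]$ is analytic on the closed rectangle. It is positive at $\delta=0$, and so for all small $\delta$. Thus $p^2>0$ for $0<\epsilon<\infty$.

\paragraph{The condition on $A$.}
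The remaining condition is that
\begin{equation}
F(s,T,\delta)\equiv\pi_A(y_1)=2e^{2A(y_1)}f(s)+O(\delta)
\end{equation}
should vanish. By~\eqref{bracket}, for small $\delta$ we have $F>0$ on the side $s=s_-$ of the rectangle $[s_-,s_+]\times[0,1]$ and $F<0$ on the side $s=s_+$. There is therefore a root for every $T$. Since $A''(0)=-s\neq0$, the warp factor is not constant.

The zero set of $F$ separates these two sides, so one of its components joins $T=0$ to $T=1$. This component is path connected because $F$ is analytic. It provides the continuous curve of solutions, whose member at $T=0$ is static. Finally, every step above used only strict inequalities on compact sets, and so holds uniformly for nearby $(\mu,\lambda,\Lambda)$. This completes the proof of Result~\ref{r:main}.

\subsection{The small amplitude regime}

The conditions~\eqref{seven} can also be solved for the couplings considered in~\cite{osc}, where $w$ need not be large. The sum rule~\eqref{sumrule} now requires exotic matter in the static limit. A scalar with $q^2<0$, that is, with the sign of its kinetic term reversed, takes the place of the Casimir term.

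\begin{result}\label{r:small}
Let $\mu<0$, $w>0$ and $\omega_y=\sqrt{-3/\mu}$, and suppose that $m/\omega_y$ is not an integer. Fix $0<\varrho_0<1$. For all sufficiently small $\Lambda>0$ and all $0\leq\varrho\leq\varrho_0$, there is an exact solution~\eqref{full}, periodic in $y$, with $\epsilon^2=4\varrho\Lambda/m^2$. Its expansion in $\sqrt\Lambda$ converges. At leading order $A=\epsilon_y(\cos\omega_yy-1)$ and
\begin{equation}
\omega=m\,,\qquad p^2=4\varrho\Lambda\,,\qquad q^2=-4(1-\varrho)\Lambda\,,\qquad
\tfrac34\omega_y^2\epsilon_y^2=(1-\varrho)\Lambda\,.
\label{ellipse}
\end{equation}
\end{result}

These are the relations found in~\cite{osc}, with $\Lambda_{\rm osc}=\varrho\Lambda$.

For the proof, measure $A$, $B$, $D$ and $s$ in units of $\sqrt\Lambda$, measure $p^2$ and $q^2$ in units of $\Lambda$, and measure $\beta$ in units of $\epsilon$. Since $L$ is even in $\beta$, the rescaled equations are analytic in $(\sqrt\Lambda,\varrho)$. At $\Lambda=0$ they are the linear equations about flat space.

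A transverse traceless perturbation $h_{ab}$ of flat space has the standard Lagrangian $-\frac14(\partial h_{ab})^2+\frac14(b+4c)(\Box h_{ab})^2$. Up to total derivatives, the quadratic gravitational Lagrangian is therefore
\begin{gather}
\mu A''^2+3A'^2+Q_\omega[\beta]+6Q_0[B]+3Q_0[D]\,,\\
Q_\omega[\beta]=\tfrac12(\omega^2\beta^2-\beta'^2)-\frac{(\beta''+\omega^2\beta)^2}{2m^2}\,.\nonumber
\end{gather}
Its Hessian in $U''$ is invertible. The even solutions have $A'=-(s/\omega_y)\sin\omega_yy$, have $B'$ and $D'$ proportional to $\sinh my$, and have
\[
\beta/\epsilon=(1-n)\cos\big(\sqrt{\omega^2-m^2}\,y\big)+n\cos\omega y\,,
\]
where $n$ parameterizes $\beta''(0)$.

The five conditions $U'(y_1)=0$ and $\pi_\beta(y_1)=0$ are solved by $y_1=\pi/\omega_y$, $B=D=0$, $n=0$ and $\omega=m$. The two conditions on $\beta$ are equivalent to $\beta'(y_1)=\beta'''(y_1)=0$. Their linearizations about this solution are
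\[
(\omega^2-m^2)y_1+nm\sin my_1=0\,,\qquad nm^3\sin my_1=0\,.
\]
Since $\sin my_1\neq0$, the Jacobian of the five conditions is invertible for $s\neq0$.

The last two conditions are $\av{\partial_BL}=0$ and $\av{(\partial_A+\frac13\partial_B)L}=0$, each divided by $\Lambda$. Using the dependence~\eqref{structure} on $A$ and $B$, at leading order these conditions and the constraint $H=0$ become
\begin{equation}
p^2=m^2\epsilon^2,\qquad q^2=p^2-4\Lambda\,,\qquad q^2=2\mu s^2+4\Lambda-p^2 .
\end{equation}
With $s=\omega_y^2\epsilon_y$ they give~\eqref{ellipse}. They determine $p^2$ and $s>0$ with an invertible Jacobian as long as $\varrho<1$. The analytic implicit function theorem then proves Result~\ref{r:small}.

\section{The effective cosmological constant and higher curvature terms}\label{sec:four}

We return to the solutions of Result~\ref{r:main}. To define the cosmological constant felt in the large dimensions, take $A(y)$ and $\phi(y)$ from a solution, insert $ds^2=e^Ag^{(4)}_{\mu\nu}(x)dx^\mu dx^\nu+dy^2$ into~\eqref{action}, and integrate over $y$. The gravitational terms with at most two derivatives of $g^{(4)}$ are
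\begin{equation}
2y_1M^3\cM\big(R^{(4)}-2\Lambda_{\rm eff}\big),\qquad
-2\cM\Lambda_{\rm eff}=\av{L_s-q^2e^{-2A}}\,.
\end{equation}
By~\eqref{Mdef}, the four-dimensional Einstein term has the usual sign.

The operator $\partial_A+\frac13\partial_B$ annihilates~\eqref{structure}. The conditions~\eqref{seven} therefore imply $\av{L-q^2e^{-2A}}=0$, which is the exact relation
\begin{equation}
2\cM\Lambda_{\rm eff}=\delta\,\av{L_1}\,.
\end{equation}
The right side is even in $T$ and vanishes at $T=0$. Equations~\eqref{Lav} and~\eqref{XY} give $\av{L_1}=\cM\cR-c_2\cR^2$ at $\delta=0$. Restoring $\epsilon$, we obtain
\begin{align}
\omega^2&\simeq\frac{\cM}{w\,(c_1+c_2\sinh^2\epsilon)}\,,\qquad\qquad
p^2\simeq\frac{c_1w\,\omega^4\sinh^2\epsilon}{\av{e^A}}\,,\nonumber\\
\Lambda_{\rm eff}&\simeq\frac{\cM}{8c_2w}\left[1-\frac{c_1^2}{(c_1+c_2\sinh^2\epsilon)^2}\right].
\label{summary}
\end{align}
Each expression has a relative error $O(1/w)$, uniformly for $0<\epsilon<\infty$.

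Thus $\Lambda_{\rm eff}$ varies along the family while $\Lambda$ stays fixed. It vanishes for the static member and is positive for all the others, even when $\Lambda$ is large and negative. For a small amplitude $\Lambda_{\rm eff}\simeq\frac14\omega^2\epsilon^2$, which is the square root law of~\cite{osc}. For a large amplitude it saturates, a behavior that a truncated expansion in $\epsilon$ cannot show. As a check, setting $A=0$ gives $\cM=1$, $c_1=\frac83$ and $c_2=\frac{43}6$. Then~\eqref{summary} reproduces the closed form~\eqref{exact} for a pure Weyl term, for which $\xi=-\frac{43}6w$.

The solutions also survive corrections to the quadratic action. Add to~\eqref{action} any finite set of polynomial invariants formed by contracting Riemann tensors with the metric, with coefficients $g_i$. The reduced Lagrangian still depends only on $(U,U',U'')$, and it keeps the symmetries and the dependence~\eqref{structure} noted in section~\ref{sec:conditions}. Both $L_s$ and $L_1$ change by analytic terms of order $g_i$. We can therefore include the $g_i$ with $\delta$ as small parameters in section~\ref{sec:construction}. The Jacobians remain invertible and $F$ still changes sign. The zeros of $Y$ remain exact, since their derivation used only the properties just listed. Result~\ref{r:main} thus holds for all sufficiently small $g_i$, with the static member now solving the corrected equations.

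\section{Conclusions}

Five-dimensional curvature-squared gravity admits exact metrics that are periodic in time and in a warped extra dimension, supported only by free scalar fields with positive kinetic energy. At fixed couplings their amplitude takes every value, and $\Lambda$ can be any negative number, zero, or a positive number below $\Lambda_*$. The warping requires $0<4\mu<3\lambda$ when $\Lambda\geq0$. The exotic matter of the earlier solutions is a consequence of choosing $\mu<0$.

Our results have several limits. The oscillation is a rotating shear, and we have not shown that the isotropic series of~\cite{osc} converges. We have proved that $\Lambda_*$ and $w_0$ exist but have not computed them. For $\Lambda<0$ we have not excluded static solutions with $3\lambda\leq4\mu$. As in the earlier work, the range of the compact scalar is read off from the solution, and prescribing it in advance would impose a further condition.

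Finally, although the matter is ordinary, the oscillating mode is the massive spin-2 ghost of quadratic gravity~\cite{stelle}, and we make no claim about stability. There is a continuous path of exact solutions from any amplitude down to a flat four-dimensional universe. Whether interactions with other fields can move the universe along this path remains a dynamical question.

\appendix

\section{Estimates for the shooting problem}\label{app:shoot}

Assume $0<4\mu<3\lambda$, the initial data~\eqref{data} and $q^2>0$. While $\zeta>0$ we can use $\tau$ as the independent variable, and $W=\frac14q^2e^{4\tau}-\Lambda$ increases from $W(0)=\frac12\mu s^2>0$. Define
\begin{equation}
\kappa^2=\frac{3\lambda}{4\mu}-1>0\,,\qquad r=\frac{d\ln\zeta^{3/2}}{d\tau}=\frac{3\zeta'}{2\zeta^2}\,.
\end{equation}
The variable $\zeta^{3/2}$ is borrowed from $R^2$ cosmology~\cite{ruzmaikin}. The constraint~\eqref{constraint} becomes
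\begin{equation}
\frac{dr}{d\tau}=-(r-1)^2-\kappa^2+\frac{9}{4\mu\zeta^2}-\frac{3W}{2\mu\zeta^4}
\;\leq\;-(r-1)^2-\kappa^2+\frac{27}{32\mu W}\,.
\label{riccati}
\end{equation}
We shall use the fact that a finite function cannot satisfy $dr/d\tau\leq-(r-r_0)^2-k^2$ on a $\tau$-interval longer than $\pi/k$.

\paragraph{Proof of (i).}
Let $(0,y_1)$ be the largest interval on which the solution exists and $\zeta>0$. For large $\tau$ the last term in~\eqref{riccati} is below $\frac12\kappa^2$, so $\tau$ is bounded on this interval. Since $dr/d\tau$ is bounded above, $r$ is bounded above away from $y=0$, and hence $\zeta$ is bounded. Equations~\eqref{id2}, \eqref{constraint} and~\eqref{defs} then bound $J$, $\zeta'$ and $\zeta''$ in turn on bounded ranges of $y$. The solution cannot blow up, so either $\zeta(y_1)=0$ or $y_1=\infty$.

Suppose that $y_1=\infty$. Then $\zeta$ is positive and integrable, so there is a point at which $\zeta'<0$ and $\frac32\zeta^2<W(0)$. The constraint can be written as
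\begin{equation}
\Big[e^{-2\tau}\big(\sqrt\zeta\,\big)'\Big]'=-\frac{e^{-2\tau}}{2\mu\zeta^{3/2}}\Big(W+\tfrac12\lambda\zeta^4-\tfrac32\zeta^2\Big).
\end{equation}
Beyond that point $\zeta$ continues to fall and the right side remains negative. Thus $(\sqrt\zeta)'$ stays below a negative constant, which contradicts $\zeta>0$. So $y_1$ is finite. At $y_1$ the constraint gives $\frac12\mu\zeta'^2=W>0$, and the zero is simple.

\paragraph{Proof of (ii).}
Rescale $y\to y/\sqrt s$, $\zeta\to\sqrt s\,\zeta$, $J\to s^{3/2}J$ and $q\to sq$. The initial slope becomes $1$. The Einstein terms, $-3\zeta$ in $J$ and $\frac32\zeta^2$ in $G$, acquire a factor $1/s$, and $\Lambda$ acquires a factor $1/s^2$. At $1/s=0$ the proof of (i) still applies, so the rescaled $f$ is continuous there. In this limit the right side of~\eqref{id3} is $-\frac13e^{-2\tau}\phi'^2<0$. Integrating from $0$ to $y_1$ gives $J(y_1)<0$.

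\paragraph{Proof of (iii).}
Let $\Lambda\leq0$ and $\zeta_1=3/\sqrt\lambda$, so that $G=\frac32\zeta^2(1-\zeta^2/\zeta_1^2)$. We follow the solution through three stages. All of the constants below are independent of $q$.

In the first stage $\zeta\leq\zeta_1$. By~\eqref{id2}, $J$ is non-negative and non-decreasing, and so $\frac12\mu\zeta'^2\geq G+W(0)$. Hence $\zeta$ rises monotonically to $\zeta_1$, which it reaches at
\begin{equation}
\tau\leq\int_0^{\zeta_1}\frac{\zeta\,d\zeta}{\sqrt{2G/\mu}}=\frac\pi2\sqrt{\frac{3\mu}\lambda}\equiv\tau_1\,.
\end{equation}
For $\frac13\zeta_1\leq\zeta\leq\frac23\zeta_1$ we have $G\geq G_0\equiv G(\frac13\zeta_1)$. If $q^2e^{4\tau_1}\leq2G_0$, then $\phi'^2\leq\mu\zeta'^2$ on this range. Equation~\eqref{id1} then gives $dJ/d\zeta\geq\mu\zeta'\geq\sqrt{2\mu G_0}$. The first stage therefore ends with
\begin{equation}
J\geq J_1\equiv\tfrac13\zeta_1\sqrt{2\mu G_0}>0\,.
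\end{equation}

In the second stage $\zeta>\zeta_1$. Here~\eqref{riccati} gives
\[
\frac{dr}{d\tau}\leq-r^2+2r-\frac{\lambda}{2\mu}\leq-r^2+2r-\frac23\,.
\]
Once $r\leq\frac14$, we have $dr/d\tau\leq-r^2-\frac16$. Then $r$ stays below $\frac14$ and the stage ends within a $\tau$-interval $\sqrt6\,\pi$. Until that happens $r>\frac14$, so $\zeta\geq\zeta_1e^{\Delta\tau/6}$, where $\Delta\tau$ is measured from the start of the stage. After a bounded $\Delta\tau$ this implies $9/(4\mu\zeta^2)\leq\frac12\kappa^2$. By~\eqref{riccati}, $r>\frac14$ can then hold for at most a further $\sqrt2\,\pi/\kappa$. The second stage thus ends at some $\tau\leq\tau_2$, where $\tau_2$ depends only on $\lambda/\mu$.

During this stage $dy\leq d\tau/\zeta_1$, so by~\eqref{id1} $J$ decreases by at most $q^2e^{4\tau_2}/(4\zeta_1)$. For small $q$ this is less than $J_1$.

The third stage therefore begins at $\zeta=\zeta_1$ with $J>0$, and with $\zeta'<0$ by the constraint. As in the first stage, $J$ cannot decrease and $\zeta'$ cannot vanish. So $\zeta$ falls monotonically to zero and $f=J(y_1)>0$.

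\section{Curvature of the warped metrics}\label{app:curv}

First let $ds^2=e^Ag^{(4)}+dy^2$, with $g^{(4)}$ independent of $y$. Set $K_1=-\frac12A''-\frac14A'^2$ and $K_2=-\frac14A'^2$. Omitting terms quadratic in the curvature of $g^{(4)}$,
\begin{align}
R&=8K_1+12K_2+e^{-A}R^{(4)},\nonumber\\
R_{ab}R^{ab}&=20K_1^2+24K_1K_2+36K_2^2+2(K_1+3K_2)e^{-A}R^{(4)},\nonumber\\
R_{abcd}R^{abcd}&=16K_1^2+24K_2^2+4K_2e^{-A}R^{(4)}.
\end{align}
To the same order,
\begin{equation}
\mathcal L_{\rm grav}=-2\Lambda-4A''-5A'^2+\mu A''^2+8\lambda A''A'^2+5\lambda A'^4+Pe^{-A}R^{(4)},
\label{Lwarp}
\end{equation}
with $P$ as in~\eqref{L1}. For flat $g^{(4)}$, multiplying by $e^{2A}$ and integrating by parts gives~\eqref{Ls}.

Now consider the metric~\eqref{full}, and separate the Weyl term as in~\eqref{split}. The rest of $\mathcal L_{\rm grav}$ does not depend on $w$. It is a polynomial in $h'=\delta v$, $h''=\delta v'$ and $\sqrt\delta\,u_\pm$, and it is even in the last pair. When $u_\pm=0$ it is symmetric in the four $h_\mu$, so the terms linear in $h'$ and $h''$ are proportional to derivatives of $\sum_\mu h_\mu=0$. The only term of order $\delta$ is therefore the one quadratic in $u_\pm$. By~\eqref{Lwarp}, it contributes $e^AP\cR$ to $L_1$.

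For the Weyl term, introduce $dz=e^{-A/2}dy$ and remove the overall factor $e^A$ from the metric, leaving $\hat g=g^{(4)}(z)+dz^2$. Then $e^{2A}C_{abcd}C^{abcd}=\hat C^2$, the squared Weyl tensor of $\hat g$. At order $\delta$, the curvature of $\hat g$ consists of the curvature of $g^{(4)}$ and the sectional curvatures $-\frac12\partial_z^2h_\mu$ of the $\mu z$ planes. The remaining Gauss and Codazzi terms are of order $\delta^2$ and $\delta^{3/2}$, and they first enter $\hat C^2$ at order $\delta^3$.

We use $C^2=R_{abcd}R^{abcd}-\frac43R_{ab}R^{ab}+\frac16R^2$ together with~\eqref{invariants}, and write $\partial_z^2h=\delta j$ with $j=e^{A/2}(e^{A/2}v)'$. This gives
\begin{align}
\delta^{-2}\hat C^2&=\tfrac{43}6\cR^2+\tfrac83u_+u_-\cR+\tfrac23|j|^2+\tfrac43\,j\cdot\sigma+O(\delta)\nonumber\\
&=\tfrac{16}3\cR^2+2u_+u_-\cR+\tfrac23|j+\sigma|^2+O(\delta)\,.
\end{align}
Since $\hat C^2$ is a polynomial in $\delta$ divisible by $\delta^2$, the term $-w\hat C^2$ is $\delta$ times a polynomial in $\delta$. Adding the kinetic term of $\chi$ yields~\eqref{L1}, and shows that $L_1$ is analytic at $\delta=0$.

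\end{document}
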